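\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\RP}{\mathbb R\mathbb P}
\newcommand{\cS}{\mathcal S}

\begin{document}
\title{Totally real lines and obstructions for the rigidity of real schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the rigid isotopy classification of real plane curves does not stabilise when the topology is fixed and the degree grows. Take any real scheme with at least three empty ovals, other than a disjoint union of nests. Then the number of rigid isotopy classes of degree $d$ curves realising it is unbounded in $d$. For a pseudoline and $e\geq 3$ empty ovals, this number is at least $d^{e-2-o(1)}$ for odd $d$. In every degree $d\geq 7$, there are curves with only four real components which are isotopic but not rigidly isotopic. The obstruction is a line which must remain totally real, although the curve has no totally real pencil.

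\medskip\noindent
R\'ESUM\'E. Nous montrons que la classification des courbes planes r\'eelles \`a isotopie rigide pr\`es ne se stabilise pas. Pour tout sch\'ema r\'eel ayant au moins trois ovales vides, autre qu'une r\'eunion disjointe de nids, le nombre de classes d'isotopie rigide qui le r\'ealisent en degr\'e $d$ n'est pas born\'e. En tout degr\'e $d\geq 7$, il existe des courbes \`a quatre composantes r\'eelles qui sont isotopes sans \^etre rigidement isotopes.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A \emph{curve} of degree $d$ is, in this paper, a non-singular real algebraic curve $C$ of degree $d$ in the projective plane. Its real part $\R C$ consists of \emph{ovals}, together with one \emph{pseudoline} $J$ if $d$ is odd. An oval is \emph{empty} if there is no other oval in its interior. A \emph{nest} is a collection of ovals whose interiors are totally ordered by inclusion. The topological type of $(\RP^2,\R C)$ is the \emph{real scheme} of $C$, and curves with the same real scheme are called \emph{isotopic}. The curve is \emph{separating} if its real part disconnects its complex part. Rokhlin \cite{Rok78} refined Hilbert's sixteenth problem by asking for a classification up to the following relation.

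\begin{defn}
Two curves of degree $d$ are \emph{rigidly isotopic} if they are joined by a path of non-singular real curves of degree $d$. We denote by $R_d(\cS)$ the number of rigid isotopy classes of degree $d$ curves with real scheme $\cS$. The scheme is \emph{rigid} in degree $d$ if $R_d(\cS)=1$.
\end{defn}

Curves meeting $C$ in real points only put strong constraints on its topology. By Ahlfors' theorem \cite{Ahl50}, separating curves have whole pencils of these. Such totally real pencils are studied in \cite{KS20}, and Manzaroli \cite{Man22} relates their degree to the number $l$ of connected components of $\R C$. However, Rokhlin's complex orientations formula \cite{Rok78} shows that a separating curve has $l\geq d/2$. When $l$ is much smaller than $d$, there are neither totally real pencils nor complex orientations, and one might expect every real scheme to be rigid. We show that total reality still obstructs rigid isotopies in this range.

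\subsection{Organisation of the paper}
Section \ref{sub:four} presents the simplest case of our results, and Section \ref{sub:known} recalls earlier work. The obstruction is described in Section \ref{sub:lock}. The main results, Theorems \ref{thm:main} and \ref{thm:count}, are stated in Section \ref{sub:main}. We construct the curves in Section \ref{sub:constr} and prove the theorems in Section \ref{sub:proof}. Section \ref{sub:exa} contains an explicit example and the proof of Corollary \ref{cor:growth}.

\subsection{Curves with four real components}\label{sub:four}
Let $\langle J\sqcup e\rangle$ be the scheme formed by a pseudoline and $e$ empty ovals. Let $\langle 1\sqcup 1\langle 2\rangle\rangle$ be the scheme formed by an oval with two empty ovals inside it and one outside.

\begin{prop}[Particular case of Theorem \ref{thm:count}]\label{prop:four}
The scheme $\langle J\sqcup 3\rangle$ is not rigid in any odd degree $d\geq 7$, and $\langle 1\sqcup 1\langle 2\rangle\rangle$ is not rigid in any even degree $d\geq 8$. All the curves concerned are non-separating, and the number of their rigid isotopy classes tends to infinity with $d$.
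\end{prop}

\subsection{Generalities of rigid isotopies}\label{sub:known}
For $d\leq 6$, a curve is determined up to rigid isotopy by its real scheme and by whether it is separating. This is classical for $d\leq 4$, and is due to Kharlamov \cite{Kha81} for $d=5$ and to Nikulin \cite{Nik80} for $d=6$. So the degree $7$ in Proposition \ref{prop:four} is the smallest possible. In every degree, the scheme with a nest of maximal depth $\lfloor d/2\rfloor$ is rigid, by Nuij's theorem \cite{Nui68}.

Marin \cite{Mar80} and Fiedler \cite{Fie83} found curves of degree $7$ which have the same real scheme and the same complex orientations, but are not rigidly isotopic. In Marin's example, the lines joining three inner ovals are totally real by B\'ezout's theorem, so the other ovals cannot cross them. Lines of this kind are called \emph{locks} in the survey \cite{DK00}. Orevkov and Kharlamov \cite{OK00} estimated the total number of real schemes, and of rigid isotopy classes, of degree $d$.

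Less is known when the scheme is small compared with the degree. Over the complex numbers, spaces of non-singular hypersurfaces of large degree satisfy a homological $h$-principle \cite{Aum21}. Over the reals, Gabard \cite{Gab12} speculated that schemes of ``low altitude'', with at most about $d/2$ components, are always rigid. Proposition \ref{prop:four} disproves this. We know of no earlier example of a fixed scheme which is non-rigid in arbitrarily large degrees.

\subsection{Obstruction for the existence of rigid isotopies}\label{sub:lock}
A \emph{diagram} of degree $N$ is a finite system $D$ of disjoint simple curves in a closed disc, considered up to homeomorphism of the disc. It consists of $N$ properly embedded arcs, the \emph{chords}, and of any number of \emph{ovals} in the interior. The endpoints of the chords cut the boundary into $2N$ \emph{gaps}. The \emph{distance} between two gaps is the least number of endpoints crossed in going from one to the other along the boundary. A \emph{cap} is a chord joining the two ends of a gap, and the disc bounded by the cap and this gap is a \emph{digon}.

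Space the endpoints evenly and identify antipodal boundary points. Then $D$ closes up to a system of circles $\widehat D\subset\RP^2$, and the boundary becomes a line.

A real line $L$ is \emph{totally real} for a curve $C$ of degree $d$ if it meets $C$ in $d$ distinct real points. Cutting $\RP^2$ along $L$ then gives a diagram $D(C,L)$ of degree $d$. Diagrams obtained in this way are called \emph{algebraic}. We use the following version of the locks of \cite{Mar80,Fie83,DK00}.

\begin{defn}
Two distinct points $a,c\in\RP^2\setminus\R C$ form a \emph{lock} if the line $L$ through them is totally real, and every digon of $D(C,L)$ contains either an oval of the diagram or a boundary point lying over $a$ or $c$.
\end{defn}

\begin{prop}\label{prop:lock}
Let $(C_t)_{t\in[0,1]}$ be a rigid isotopy, and let $a_t\neq c_t$ be points of $\RP^2\setminus\R C_t$ depending continuously on $t$. If $a_0,c_0$ form a lock for $C_0$, then $a_t,c_t$ form a lock for $C_t$ for all $t$, with the same diagram.
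\end{prop}

We call \emph{locked diagram} of $C$ the diagram of a lock whose two points lie inside two distinct empty ovals. Applied to a constant isotopy, Proposition \ref{prop:lock} shows that this diagram depends only on the pair of ovals. Applied to an arbitrary one, it gives the following.

\begin{cor}\label{cor:lock}
The set of locked diagrams of a curve is invariant under rigid isotopy. If the curve has $e$ empty ovals, this set has at most $\binom e2$ elements.
\end{cor}

What is new here is the construction of many locks, in arbitrarily high degree, with a fixed number of ovals. Almost all the intersections with the line lie on a few long components, which wind around three empty ovals.

\subsection{Statement of the main results}\label{sub:main}
Set $\kappa=\log 3/\log(5/3)$, so that $\kappa>2.15$. Let $\varphi$ be Euler's function.

\begin{thm}\label{thm:main}
Let $\cS$ be a real scheme such that
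\begin{enumerate}
\item $\cS$ has at least three empty ovals;
\item $\cS$ has a pseudoline, or an oval whose interior contains at least two empty ovals.
\end{enumerate}
Then there is a constant $\lambda>0$ such that
\[\sum_{d\leq x}R_d(\cS)\geq \lambda x^{\kappa}\]
for all large $x$. In particular, $R_d(\cS)>d^{1.15}$ for infinitely many $d$.
\end{thm}

For the simplest schemes, we obtain bounds in each degree.

\begin{thm}\label{thm:count}
Let $d\geq 7$ and $k=\lfloor\frac{d-3}{2}\rfloor$.
\begin{enumerate}
\item Let $\cS=\langle J\sqcup 3\rangle$ if $d$ is odd, and $\cS=\langle 1\sqcup 1\langle 2\rangle\rangle$ if $d$ is even. Then $R_d(\cS)\geq 1+\varphi(k)/2$.
\item If $d$ is odd and $m\geq 0$, then
\[R_d(\langle J\sqcup (m+3)\rangle)\geq\binom{m+3}{2}^{-1}\sum_p\binom{p+m-1}{m},\]
where $p$ runs over the integers coprime to $k$ with $1\leq p\leq k-2m$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:growth}
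\leavevmode
\begin{enumerate}
\item For every $e\geq 3$, there is $\lambda_e>0$ such that, for all large odd $d$,
\[R_d(\langle J\sqcup e\rangle)\geq \lambda_e\,d^{e-2}/\log\log d.\]
\item For every large odd $d$, some real scheme with at most $d/10+4$ components is realised by at least $2^{d/10}$ rigid isotopy classes of degree $d$.
\end{enumerate}
\end{cor}

\begin{rem}
The only schemes not covered by Theorem \ref{thm:main} are those with at most two empty ovals and, in even degree, the disjoint unions of nests. We prove nothing about these, and we do not claim that our exponents are optimal.
\end{rem}

\begin{proof}[Proof of Proposition \ref{prop:four}]
Apply $(1)$ of Theorem \ref{thm:count} and the fact that $\varphi(k)\to\infty$. By the complex orientations formula \cite{Rok78}, a separating curve has at least $\lceil d/2\rceil$ real components, with equality only if its ovals form a nest. So the curves are non-separating.
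\end{proof}

\section{Theorems \ref{thm:main} and \ref{thm:count} and applications}
We first prove Proposition \ref{prop:lock} and construct the diagrams we need. The only external tool in the construction is Brusotti's theorem.

\begin{thm}[\cite{Bru21}]\label{thm:bru}
Let $A$ be a real plane algebraic curve, possibly reducible, whose only singularities are ordinary nodes. Choose one of the two real smoothings at each real node. Then there are non-singular real curves of the same degree, arbitrarily close to $A$, which realise all these choices.
\end{thm}

\subsection{Locks and algebraic diagrams}\label{sub:constr}

\begin{proof}[Proof of Proposition \ref{prop:lock}]
After a continuous family of projective transformations, we may assume that $a_t=a$, $c_t=c$ and the line $L$ are fixed. As long as $L$ is totally real, it is transversal to $C_t$. So the diagram and the position of $a,c$ in it do not change.

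Assume that $t_0>0$ is the first time at which $L$ is not totally real. The points of $L\cap C_{t_0}$ are limits of real points, so $L$ is tangent to $C_{t_0}$ at a real point $p\neq a,c$. Take affine coordinates at $p$ with $L=\{y=0\}$. Since $C_{t_0}$ is non-singular, there is a small rectangle around $p$, avoiding $a$ and $c$, in which $\R C_t$ is the graph of a function $y=g_t(x)$ for all $t$ near $t_0$. For $t<t_0$ close to $t_0$, the function $g_t$ has at least two zeros. Between two consecutive ones, the graph and $L$ bound a digon contained in the rectangle. This digon contains no oval and neither $a$ nor $c$, which is a contradiction.
\end{proof}

The \emph{move} at a gap of a diagram is the following operation, familiar from the Temperley--Lieb algebra. Glue a collar to the disc. In the collar, join the two ends of the gap by an arc, draw a new cap over the corresponding gap of the new boundary, and extend all other endpoints radially. The degree does not change.

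Number the gaps cyclically by $\mathbb Z/2N\mathbb Z$. Let $D_0$ be the diagram formed by $N$ caps over the even gaps. By \emph{step $t$} we mean performing the moves at an arbitrary, possibly empty, set of gaps whose numbers have the parity of $t$.

\begin{lem}\label{lem:steps}
Let $N\geq 3$ and $T<N/2$. Every diagram obtained from $D_0$ by steps $1,\dots,T$ is algebraic.
\end{lem}
\begin{proof}
Consider the $N$ tangent lines to the unit circle of $\R^2$ at the angles $2\pi i/N$. For $0<\psi<\pi/2$, they meet the circle of radius $1/\cos\psi$ at the angles $2\pi i/N\pm\psi$. If $\psi$ is not a multiple of $\pi/N$, these $2N$ points alternate with the directions $\pi j/N$. Give the number $j$ to the gap containing the direction $\pi j/N$.

For small $\psi$, the lines cut out the diagram $D_0$ on the disc of radius $1/\cos\psi$. Crossings occur exactly at $\psi=\pi t/N$, for the integers $0<t<N/2$. At such a value, the two ends of every gap with $j\equiv t\pmod 2$ cross each other. If $N$ is even, move the tangency points slightly so that no two lines are parallel. This only adds some crossings far away.

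At each crossing, one smoothing gives two strands going outwards and leaves the diagram unchanged. The other smoothing performs the move. Choose the latter exactly at the prescribed moves and apply Theorem \ref{thm:bru}. The line at infinity remains totally real.
\end{proof}

\begin{lem}\label{lem:quartic}
Let $L$ be a totally real line for a curve $C'$ of degree $N$. Let $a\neq c$ be real points of $L\setminus C'$, and let $b$ be a real point outside $L\cup C'$. Then $L$ is totally real for a curve of degree $N+4$ whose diagram is obtained by adding to $\R C'$ a small convex oval around each of $a,b,c$.
\end{lem}
\begin{proof}
Choose coordinates $X,Y,Z$ in which $a,b,c$ are the coordinate points, and set
\begin{equation}\label{eq:quartic}
q_\eta=X^2Y^2+Y^2Z^2+Z^2X^2-\eta\,(X^2+Y^2+Z^2)^2.
\end{equation}
The form $q_0$ is non-negative. Its only real zeros are $a,b,c$, and they are non-degenerate minima. So, for small $\eta>0$, the real zero set of $q_\eta$ consists of three small convex ovals disjoint from $\R C'$. Take a small non-singular perturbation of $C'\cup\{q_\eta=0\}$.
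\end{proof}

A \emph{row} of length $r$ is a sequence of $r$ caps which occupy $2r$ consecutive endpoints and whose digons are empty. We use three operations.
\begin{enumerate}
\item[(R)] \emph{Raising.} The moves at the $r-1$ gaps between consecutive caps of a row replace it by one chord which encloses a row of length $r-1$. A row of $D_0$ can be raised at step $1$, and successive raisings can be done at successive steps.
\item[(O)] \emph{Creating an oval.} The move at the gap under a cap of a row preserves the row, and adds an empty oval to the region just outside its caps. Doing this before, between or after raisings takes two additional steps.
\item[(E)] \emph{Exchange.} Let $s$ be an endpoint next to a cap with empty digon. The move at the gap between them transfers the cap to the other side of $s$, and changes nothing else.
\end{enumerate}

\begin{defn}
Let $n=(n_a,n_b,n_c)$ be a non-zero triple of non-negative integers, and set $|n|=n_a+n_b+n_c$. Divide the boundary of the disc into three arcs containing $2n_a$, $2n_b$ and $2n_c$ endpoints. Join the endpoints on each arc by nested chords. The resulting diagram of degree $|n|$ is the \emph{tripod} $Y(n)$. Its three families of chords are the \emph{towers} $a,b,c$, of \emph{heights} $n_a,n_b,n_c$. The \emph{tip} of a tower is the middle gap of its arc, or the gap containing the arc if the height is zero.

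The \emph{marked scheme} of $n$ is $\widehat{Y(n)}$ together with three distinct labelled points $a,b,c$, lying in the components of its complement which contain the corresponding tips. It is considered up to homeomorphism of $\RP^2$.
\end{defn}

The following facts are read off from the definition.
\begin{enumerate}
\item[(T1)] The gap antipodal to the tip $a$ lies between the tips $b$ and $c$, at distance $n_c$ from the former and $n_b$ from the latter. The same holds after permuting the labels.
\item[(T2)] If all heights are positive, the only caps of $Y(n)$ are those over the three tips.
\item[(T3)] The tripod $Y(\mu+\nu,\nu,0)$ is a single family of $N=\mu+2\nu$ parallel chords, in which the $i$-th chord is glued to the $(N+1-i)$-th. So its marked scheme consists of $\nu$ nested ovals around $a$ and $b$ only, of $\lfloor\mu/2\rfloor$ further nested ovals around $a,b,c$, and of a pseudoline if $\mu$ is odd.
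\end{enumerate}

Diagrams without ovals are all realised by harmonic polynomials \cite{EJN07}, but we also need to insert ovals. A \emph{block} of degree $s\geq 0$ is a finite system of disjoint ovals and $s$ arcs in a half-disc, with the endpoints on the diameter. To \emph{insert} it in a gap is to place a small copy of it along this gap. Several blocks may be inserted side by side in one gap.

\begin{lem}\label{lem:blocks}
For every finite list of blocks there is a number $K$ with the following property. Assume that $|n|-2n_i\geq K$ for $i=a,b,c$. Then any diagram obtained from $Y(n)$ by inserting these blocks in gaps at distance at least $K$ from all tips is algebraic.
\end{lem}
\begin{proof}
Let $B$ be a block of degree $s$. We claim that there is a number $K_B$ such that any row of length $r\geq K_B$ can be turned into $B$ followed by a row of length $r-s$, using at most $K_B$ moves inside the row.

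Indeed, put $B$ in general position and sweep the half-disc towards its diameter. This builds $B$ by finitely many events of two kinds: a new cap appears at a given place among the existing endpoints, or two adjacent endpoints are joined. Keep the unused caps in a row on the right. For an event of the first kind, bring the first unused cap to the required place by (E). For an event of the second kind, perform the move at the gap between the two endpoints, and return the new cap to the row by (E). This proves the claim. By symmetry, and after increasing $K_B$, the block can also be produced at the other end of the row.

Set $K=2+2\sum_B(2K_B+1)$, the sum being over the list. Every gap of $Y(n)$ lies on one side of some tower $i$, at a distance $j\leq n_i$ from its tip. Assign each block to a tower in this way, and let $s_i$ be the total degree of the blocks assigned to the tower $i$. Let $N=|n|+s_a+s_b+s_c$, and divide $D_0$ into three rows of lengths $n_i+s_i$.

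We work on the three rows simultaneously. In the row $i$, for $j=n_i,n_i-1,\dots,2$, first produce the blocks lying at distance $j$ from the tip, at the appropriate ends of the current row, and then raise the remaining row. Whenever a block is produced, the row has length at least $j\geq K\geq K_B$, so the claim applies. At the end we have the required diagram.

Each move used for a block takes at most two steps, and at most one step is lost after each block to restore the parity. So the number of steps is at most
\[\max_i n_i-1+\sum_B(2K_B+1)<\max_i n_i+K/2\leq N/2,\]
and Lemma \ref{lem:steps} applies.
\end{proof}

Finally, we need many tripods with the same marked scheme. Define
\[\sigma_a(n_a,n_b,n_c)=(n_a,\;n_a+n_c,\;n_a+n_b),\]
and define $\sigma_b,\sigma_c$ by permuting the labels.

\begin{lem}\label{lem:sigma}
The triples $n$ and $\sigma_i(n)$ have the same marked scheme.
\end{lem}
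\begin{proof}
Let $n=(u,v,w)$ and consider $Y(\sigma_a(n))=Y(u,u+w,u+v)$. By an isotopy of $\RP^2$, push the $u$ chords of the tower $a$ across the boundary line, with the point $a$ ahead of them. The tower $a$ disappears, and the $2u$ endpoints antipodal to it become joined in nested pairs.

Without the tower $a$, the other two towers form one family of $2u+v+w$ parallel chords, separating the tip $b$ from the tip $c$. By (T1), the antipode of the tip $a$ is at distance $u+v$ from the tip $b$ and $u+w$ from the tip $c$. Hence the $v$ chords nearest to the tip $b$ and the $w$ chords nearest to the tip $c$ are unaffected. The $2u$ chords between them are joined in nested pairs at one end. They form a tower of height $u$, whose tip borders the region containing the point $a$. The new diagram is $Y(u,v,w)$, with the correct labels.
\end{proof}

\begin{rem}
The operations $\sigma_i$ are a linear counterpart of the recursion for Markoff quads, which describes simple closed geodesics on the thrice-punctured projective plane \cite{HN13,Mag17}. We do not use the results of these papers.
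\end{rem}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:count}}\label{sub:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We say that an oval \emph{surrounds} an empty oval $E$ if it is equal to $E$ or contains $E$ in its interior. Let $e$ be the number of empty ovals of $\cS$.

\smallskip
\textbf{Choice of three empty ovals.} For an empty oval $E$, let $h(E)$ be the number of ovals which surround $E$ and no other empty oval. They form a nest, and the disc bounded by the outermost one contains no other oval. Choose an empty oval $E_b$ for which $\beta=h(E_b)$ is minimal. We claim that there are two other empty ovals $E_a,E_c$ such that
\begin{enumerate}
\item[(i)] exactly $\beta$ ovals surround $E_b$ but neither $E_a$ nor $E_c$;
\item[(ii)] $\cS$ has a pseudoline, or an oval surrounding at least two of $E_a,E_b,E_c$.
\end{enumerate}
Suppose that some oval surrounds both $E_b$ and another empty oval. Take the innermost such oval, let $E_a\neq E_b$ be surrounded by it, and let $E_c$ be any third empty oval. If there is no such oval, then (i) holds for every choice, and hypothesis $(2)$ allows a choice satisfying (ii). This proves the claim.

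Take points $a,b,c$ inside $E_a,E_b,E_c$. Let $\cS^0$ consist of the pseudoline, if any, and of all ovals surrounding at least two of $E_a,E_b,E_c$. Any two of these ovals are nested. By (ii) and (T3), the configuration $(\cS^0,a,b,c)$ is the marked scheme of some non-zero triple.

The scheme $\cS$ is recovered from $\cS^0$ by adding ovals in disjoint small discs:
\begin{itemize}
\item a disc around $b$, which by (i) contains only a nest of $\beta$ ovals;
\item a disc around $a$, which contains $\alpha\geq\beta$ ovals surrounding $E_a$, and possibly other ovals;
\item a disc around $c$, which contains $\gamma\geq\beta$ ovals surrounding $E_c$, and possibly other ovals;
\item further discs, each lying in a prescribed component of $\RP^2\setminus\cS^0$.
\end{itemize}
By the minimality of $\beta$, there is no other oval between the $\beta$ innermost ovals around $a$, and likewise for $c$.

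\smallskip
\textbf{Construction of locked curves.} Fix a large number $M$. Call a triple $n$ \emph{good} if its marked scheme is $(\cS^0,a,b,c)$ and the three numbers $\delta_i=|n|-2n_i$ are at least $M$. Each height is the mean of two of the $\delta_i$, so the heights of a good triple are at least $M$.

Let $n$ be good. By (T1), the antipode of a tip of $Y(n)$ is at distance at least $M$ from all tips. Hence, of any two antipodal gaps, at least one is at distance at least $M/2$ from all tips. Every component of $\RP^2\setminus\widehat{Y(n)}$ meets the boundary line $L$, so it contains such a gap.

Place $a$ and $c$ on $L$, in their tips, and place $b$ in the interior of the digon of the tower $b$. Now add the discs listed above. Arrange the disc around $a$ so that $L$ meets each of the $\alpha$ ovals surrounding $E_a$ twice, and all its other ovals lie on the side of the gap antipodal to the tip. Do the same at $c$. Put each further disc next to a gap at distance at least $M/2$ from all tips. We obtain a diagram $D(n)$ of degree $|n|+2\alpha+2\gamma$ which closes up to $\cS$. By (T2), it has exactly five digons. Four of them contain a point over $a$ or $c$, and the fifth contains $E_b$.

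Delete the $\beta$ innermost ovals around each of $a,b,c$. The resulting diagram is the tripod
\[Y(n_a+\alpha-\beta,\;n_b,\;n_c+\gamma-\beta)\]
with a list of blocks inserted at distance at least $M/2$ from the tips. This list does not depend on $n$ or $M$. Let $K$ be the number given by Lemma \ref{lem:blocks}, and take $M=2K+\alpha+\gamma$. Then the resulting diagram is algebraic. Applying Lemma \ref{lem:quartic} $\beta$ times restores the deleted ovals. Therefore $D(n)$ is a locked diagram of a curve with real scheme $\cS$.

The tripod $Y(n)$ is recovered from $D(n)$ by choosing three empty ovals of $\widehat{D(n)}$, and keeping only the pseudoline and the ovals which surround at least two of them. So at most $6\binom e3$ good triples give the same diagram. By Corollary \ref{cor:lock},
\begin{equation}\label{eq:good}
\sum_{d\leq x}R_d(\cS)\;\geq\;\frac{\#\{n\text{ good}:\ |n|\leq x-2\alpha-2\gamma\}}{6\binom e3\binom e2}.
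\end{equation}

\smallskip
\textbf{Counting good triples.} We have $|\sigma_i(n)|=|n|+2n_i$. Moreover, $\sigma_i$ replaces $\delta_i$ by $|n|$ and exchanges the other two $\delta_j$. Start from any triple with marked scheme $(\cS^0,a,b,c)$. Apply $\sigma_i$, for some $i$ with $n_i>0$, until $|n|\geq M$. Then apply, at most three times, an operation $\sigma_j$ for which $\delta_j<M$. By Lemma \ref{lem:sigma}, we reach a good triple $n^0$, and all its images under compositions of the $\sigma_i$ are good.

These images form a ternary tree with root $n^0$. Indeed, if $n$ has positive entries, then $|\sigma_i(n)|>|n|$ and the entry $i$ of $\sigma_i(n)$ is strictly smaller than the other two. So $\sigma_i(n)$ determines both $i$ and $n$.

The three numbers $1+2n_i/|n|$ have mean $5/3$. By convexity and the definition of $\kappa$,
\[\sum_i|\sigma_i(n)|^{-\kappa}=|n|^{-\kappa}\sum_i\Bigl(1+\frac{2n_i}{|n|}\Bigr)^{-\kappa}\geq 3\,(5/3)^{-\kappa}\,|n|^{-\kappa}=|n|^{-\kappa}.\]
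Let $y\geq|n^0|$. Starting from $\{n^0\}$, replace a triple with $|n|\leq y$ by its three children, as long as this is possible. The process ends with a set of good triples satisfying $y<|n|\leq 3y$, on which the sum of $|n|^{-\kappa}$ is at least $|n^0|^{-\kappa}$. This set has at least $(y/|n^0|)^{\kappa}$ elements. Taking $3y=x-2\alpha-2\gamma$ in \eqref{eq:good} proves the inequality of the theorem. The last assertion follows because $\kappa-1>1.15$.
\end{proof}

For Theorem \ref{thm:count}, we use an explicit family of triples which occurs in every degree.

\begin{proof}[Proof of Theorem \ref{thm:count}]
Let $\varepsilon\in\{0,1\}$ have the parity of $d$, and set $N=d-4=2k-\varepsilon$. For coprime positive integers $p,q$, consider the triple $(p,q,p+q-\varepsilon)$, in any order. Up to order, the operations $\sigma_i$ at its first two entries replace $(p,q)$ by $(p,p+q)$ and by $(p+q,q)$. Also $(1,1,2-\varepsilon)=\sigma_a(1,1-\varepsilon,0)$. By the Euclidean algorithm, Lemma \ref{lem:sigma} and (T3), the tripod of such a triple closes up to a single circle. It is a pseudoline if $\varepsilon=1$, and an oval around exactly two of the marked points if $\varepsilon=0$.

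Now assume that $p+q=k$. A tower of height $h$ is obtained from a row of $D_0$ by $h-1$ raisings. All heights are at most $k$, and $k-1<N/2$. So these tripods are algebraic by Lemma \ref{lem:steps}.

\smallskip
$(1)$ Apply Lemma \ref{lem:quartic}, with $a$ and $c$ in their tips and $b$ inside the third digon. We get a curve of degree $d$ with real scheme $\cS$. By (T2), the points $a,c$ form a lock. The locked diagram determines the tripod, which comes from the only component that is not an empty oval. It also determines the tower $b$, whose digon contains the only oval of the diagram. So it determines $n_b$ and the unordered pair $\{n_a,n_c\}$.

Let $k\geq 3$, so that $\varphi(k)$ is even. The choices $n_b=p$ give $\varphi(k)$ diagrams, and the choices $n_b=k-\varepsilon$ give $\varphi(k)/2$ diagrams. At most one diagram belongs to both lists. By Corollary \ref{cor:lock}, our curves represent at least
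\[\Bigl\lceil\tfrac13\bigl(\tfrac32\varphi(k)-1\bigr)\Bigr\rceil=\varphi(k)/2\]
rigid isotopy classes. For $k=2$, they represent at least one.

By Proposition \ref{prop:lock}, every curve in these classes has two empty ovals such that each line through their interiors misses the third empty oval. To obtain one more class, take three small disjoint circles with collinear centres. If $d$ is odd, add a line which misses them. If $d$ is even, add a circle which misses them and encloses exactly two. Add conics without real points to reach the degree $d$, and perturb. The resulting curve has real scheme $\cS$, and one line passes through the interiors of its three empty ovals.

\smallskip
$(2)$ Let $\varepsilon=1$ and $(n_a,n_b,n_c)=(k-p,p,k-1)$, where $p\leq k-2m$ is coprime to $k$. While building the tower $b$, perform the operation (O) a total of $m$ times. An oval created after $j$ raisings, where $0\leq j\leq p-1$, is separated from the central region by exactly $j$ chords of this tower. So we can distribute $m$ empty ovals arbitrarily among $p$ regions, in $\binom{p+m-1}{m}$ ways. The tower takes $p-1+2m\leq k-1$ steps, so all these diagrams are algebraic by Lemma \ref{lem:steps}.

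Apply Lemma \ref{lem:quartic} as in $(1)$. We get locked diagrams of curves of degree $d$ with real scheme $\langle J\sqcup(m+3)\rangle$. In each of them, the tripod is the part coming from the pseudoline, and the tower $b$ is the only one whose digon contains an oval of the diagram. Hence the diagram determines $p$ and the distribution of the $m$ ovals. Corollary \ref{cor:lock} gives the bound.
\end{proof}

\subsection{Examples and Applications}\label{sub:exa}

\begin{exa}
The affine cubic $xy(x+y)=1$ has three branches, and its diagram with respect to the line at infinity $z=0$ is $Y(1,1,1)$. The points $a=[-2:1:0]$ and $c=[1:-2:0]$ lie in two tips, and $b=[1:1:1]$ lies in the third digon. They are the coordinate points for
\[X=x+2y-3z,\qquad Y=2x+y-3z,\qquad Z=z.\]
With $q_\eta$ as in \eqref{eq:quartic} and $\eta>0$ small, take a small non-singular perturbation of
\[\bigl(xy(x+y)-z^3\bigr)\,q_\eta(X,Y,Z)=0.\]
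It has degree $7$ and real scheme $\langle J\sqcup 3\rangle$. The line through $a$ and $c$ meets the pseudoline three times and two of the ovals twice each. It must keep these seven intersections during any rigid isotopy, so the third oval can never reach it. On the other hand, there is a curve of degree $7$ with the same real scheme whose three ovals are aligned.
\end{exa}

\begin{proof}[Proof of Corollary \ref{cor:growth}]
Let $d=2k+3$, and apply $(2)$ of Theorem \ref{thm:count}.

$(1)$ Take $m=e-3$. At least $\varphi(k)/2-2m$ integers $p$ with $k/2\leq p\leq k-2m$ are coprime to $k$. Each contributes at least $(k/2)^m/m!$ to the sum. We conclude by the classical estimate $\varphi(k)\gg k/\log\log k$.

$(2)$ Take $m=\lfloor k/5\rfloor$, so that the scheme has $m+4\leq d/10+4$ components. Let $p=(k+1)/2$ if $k$ is odd, $p=k/2+1$ if $k\equiv 0\pmod 4$, and $p=k/2+2$ otherwise. Then $p$ is coprime to $k$, and $2m+1\leq p\leq k-2m$ for $k\geq 20$. Thus $\binom{p+m-1}{m}\geq\binom{3m}{m}\geq 3^m$. For large $d$, we have $3^m/\binom{m+3}{2}\geq 2^{d/10}$.
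\end{proof}

\begin{rem}
Let $C$ be a curve of degree $d-2\geq 2$. Adding a conic without real points and perturbing gives an isotopic curve of degree $d$. If the perturbation is small enough, no line is totally real for it. By Proposition \ref{prop:lock}, every curve in a class with a lock has a totally real line. So none of the locked classes constructed in this paper comes from a lower degree in this way.
\end{rem}

\end{document}
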